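\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Local correlations of arbitrarily high order for the 1D Bose gas at any repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local correlation function $g_M$ measures how likely $M$ atoms are to meet at one point. For the Lieb-Liniger gas its dependence on $M$ has been known explicitly only in limiting regimes of the coupling $\gamma$. In this paper we determine the large-$M$ behaviour of $g_M$ at every $\gamma>0$. Starting from Pozsgay's exact integral formula, we bound $g_M$ from both sides by a Coulomb-gas integral and show that the upper bound is asymptotically exact. For the ground state at density $n$ we prove that $g_M/n^M=C(\gamma)(M!)^2\gamma^MM^{-1/4}p^{M^2}[1+O(M^{-2})]$. Here $p$ is an elliptic nome fixed by the Fermi quasimomentum, and $C(\gamma)$ is given by theta functions and the Fredholm determinant of the Lieb kernel. A version of this formula has relative error $O(\gamma^{-2}M^{-2})$, uniformly for $M\ge1$ and $\gamma$ bounded away from zero. It contains the strong-coupling formula of Nandani, R\"omer, Tan and Guan, and we show that the latter requires $M\ll\gamma$. At any nonzero temperature the decay is slower, $\ln (g_M/n^M)=-C_1M^{5/3}+C_2M^{4/3}+2M\ln M+O(M)$, and we calculate $C_1$ and $C_2$.

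\paragraph*{keywords:} local correlation functions, Lieb-Liniger model, Coulomb gas, loop equations
\end{abstract}

\maketitle

\section{I. Introduction}

Repulsive bosons in one dimension (1D) avoid one another much as fermions do. In the Lieb-Liniger model \cite{LL} this effect is quantified by the local correlation functions
\begin{equation}
g_M=\big\langle(\Psi^\dagger(0))^M(\Psi(0))^M\big\rangle ,
\end{equation}
where $\Psi$ annihilates a boson. The functions $g_2$ and $g_3$ govern photoassociation and three-body losses, and both have been measured \cite{Kinoshita,Haller}. For general $M$, the probability of finding $M$ atoms in an interval of length $\Delta\to0$ is $g_M\Delta^M/M!$ to leading order \cite{BPC}.

Explicit formulas for all $M$ are available when the dimensionless coupling $\gamma$ is large. Gangardt and Shlyapnikov obtained the leading order \cite{GS}. Nandani, R\"omer, Tan and Guan \cite{NRTG} added the next one, which in the ground state at density $n$ reads
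\begin{equation}\label{old}
\frac{g_M}{n^M}=G_M\Big(\frac{\pi}{\gamma}\Big)^{M(M-1)}\alpha^{M^2-1}\big[1+O(\gamma^{-2})\big],\qquad
G_M=\frac{1}{(2M-1)!!}\left[\frac{\prod_{j=1}^Mj!}{\prod_{j=1}^{M-1}(2j-1)!!}\right]^2,
\end{equation}
with $\alpha=1-2/\gamma$. The error is controlled only at fixed $M$. Lang conjectured a partial resummation of the higher orders, whose first term replaces $\alpha$ by $\gamma/(\gamma+2)$ \cite{Lang}.

At arbitrary coupling, $g_3$ was found in Refs.~\cite{Cheianov,KCI}, and a form-factor series for $g_M$ in Ref.~\cite{KMT}. Pozsgay expressed $g_M$ as an $M$-fold integral \cite{Pozsgay}. Bastianello, Piroli and Calabrese expressed it through $2M-1$ linear integral equations \cite{BPC,BP}. Ristivojevic derived weak- and strong-coupling series for $g_3$ and $g_4$ \cite{Rist,Rist2}. All these representations become more complicated as $M$ grows. To our knowledge, the behaviour of $g_M$ at large $M$ and fixed $\gamma$ has not been determined.

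In this paper we determine it. The main results are the two-sided bounds \eqref{bounds}, the ground-state formulas \eqref{main} and \eqref{largeM}, and the thermal formula \eqref{thermal}. Equation~\eqref{main} has the same form as \Eq{old}, but it holds at every coupling and its error bound decreases with $M$. From the Bethe Ansatz we take only Pozsgay's formula and the standard description of ground and thermal states. The thermodynamic limit is always taken before $M\to\infty$.

Several of our tools come from random matrix theory. The Coulomb gas that appears has the pair interaction of Hoppe's matrix model, whose planar limit with a Gaussian potential is solved by elliptic functions \cite{Hoppe,KKN}. We analyse it with the loop-equation method of Refs.~\cite{Johansson,BG,BGK}. Constant terms for the purely logarithmic gas on an arc were obtained in Ref.~\cite{CJV}.

Section II contains the bounds on $g_M$. Section III applies them at zero and nonzero temperatures and compares the outcome with earlier work. Section IV concludes, and three appendices give the longer proofs.

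\section{II. Two-sided bounds on the local correlation functions}

We set $\hbar=2m=k_B=1$, so that the Hamiltonian is
\begin{equation}
H=-\sum_j\partial_{x_j}^2+2c\sum_{l<j}\delta(x_j-x_l),\qquad c>0,\qquad \gamma=c/n .
\end{equation}
A state in the thermodynamic limit is specified by the filling $f(k)\in[0,1]$ of the quasimomenta. Let $dm=f(k)dk/2\pi$, and let $K$ be the operator on $L^2(m)$ with kernel $2c/[(k-k')^2+c^2]$. It is positive and of trace class. We assume that $m$ has finite moments and that $\|K\|<1$, which is true for ground and thermal states. We write
\begin{equation}
\D=\det(1-K)\in(0,1).
\end{equation}

Pozsgay's formula, Eq.~(6.6) of Ref.~\cite{Pozsgay}, states that
\begin{equation}\label{P}
g_M=M!\int dm(k_1)\cdots dm(k_M)\,\Omega(k_1,\ldots,k_M)\det\big[h_{l-1}(k_j)\big]_{j,l=1}^M,\qquad
\Omega=\prod_{l<j}\frac{k_j-k_l}{(k_j-k_l)^2+c^2},
\end{equation}
where $h_l=(1-K)^{-1}k^l$. If $h_l$ is replaced by $k^l$, the right hand side becomes $(M!)^2c^MZ_M$, with
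\begin{equation}\label{Z}
Z_M=\frac{1}{M!\,c^M}\int dm(k_1)\cdots dm(k_M)\prod_{l<j}\frac{(k_j-k_l)^2}{(k_j-k_l)^2+c^2}.
\end{equation}
We shall prove that for every $M\ge1$
\begin{equation}\label{bounds}
\boxed{\ \max\{\D,\,1-4\delta_M\}\ \le\ \frac{\D\,g_M}{(M!)^2c^MZ_M}\ \le\ 1,\qquad \delta_M\equiv\frac{(M+1)Z_{M+1}}{Z_M},\ }
\end{equation}
and that $\delta_M$ decreases to zero. At large $M$ the whole effect of the dressing $(1-K)^{-1}$ is therefore the single factor $1/\D$.

Suppose first that $m$ consists of $N>M$ atoms, with $g_M$ defined by \Eq{P}. Let $A$ be the operator on $L^2(m)$ with kernel
\[
\frac1{c+\I(k-k')}=\int_0^\infty e^{-ct-\I(k-k')t}dt .
\]
Both $A$ and its complex conjugate $\bar A$ are positive definite, and $K=A+\bar A$. Let $a_1\ge\cdots\ge a_N$ be the eigenvalues of $A$. By Cauchy's determinant formula $Z_M=e_M(a)$, where $e_M$ is the elementary symmetric function. Appendix I derives from \Eq{P} the identity
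\begin{equation}\label{gen}
\sum_{M=0}^N\frac{g_M\,X^M}{(M!)^2c^M}=\frac{\det(1-qA-q^{-1}\bar A)}{\D},\qquad X=2-q-q^{-1}.
\end{equation}
The series on the left was already summed in Refs.~\cite{BPC,BP}, starting from the conjectured Negro-Smirnov formula \cite{NS}. We regard \Eq{gen} as a reformulation of that work and use it only as a tool.

We locate the zeros of \Eq{gen} by the standard argument for overdamped matrix pencils \cite{Duffin}. Put $q=1/r$, and let $E_j(r)$ be the $j$th largest eigenvalue of $A+r^2\bar A$. Since $E_j(0)>0$ and $E_j(1)<1$, the equation $E_j(r)=r$ has a root $r_j\in(0,1)$. A root shared by several indices $j$ is a zero of the determinant of at least that multiplicity. The determinant is a polynomial of degree $N$ in $X=-(1-r)^2/r$, with leading coefficient $\det A$. Hence the $r_j$ exhaust its zeros, and each equation $E_j(r)=r$ has exactly one root in $(0,1)$. With $\xi_j=r_j/(1-r_j)^2$ the determinant equals $\prod_ja_j(X+1/\xi_j)$, so
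\begin{equation}\label{exi}
g_M=(M!)^2c^Me_M(\xi),\qquad \prod_jt_j=\D,\qquad t_j\equiv a_j/\xi_j .
\end{equation}

Weyl's inequalities give $a_j\le E_j(r)\le a_j+r^2$. Moreover $E_j(r)\ge r$ for $0\le r\le r_j$. It follows that $a_j\le r_j$, and that $a_j\ge r(1-r)$ for all $0\le r\le r_j$. We claim that
\begin{equation}\label{tj}
1-4a_j\le t_j\le1 .
\end{equation}
The upper bound follows from $a_j\le r_j\le\xi_j$. If $r_j\ge1/2$, then $a_j\ge1/4$ and the lower bound is trivial. If $r_j<1/2$, then $1-t_j\le1-(1-r_j)^3\le4r_j(1-r_j)\le4a_j$. Now \Eq{exi} gives
\begin{equation}
\D\,e_M(\xi)=\sum_{|S|=M}\ \prod_{j\in S}a_j\prod_{j\notin S}t_j .
\end{equation}
The last product is at most $1$, and it is at least $\D$ and at least $1-4\sum_{j\notin S}a_j$. Since $\sum_S\prod_{j\in S}a_j\sum_{j\notin S}a_j=(M+1)e_{M+1}(a)$, \Eq{bounds} follows.

For a general $m$, take finitely supported measures that converge to $m$ weakly and in every absolute moment. The Fredholm series of $\det(1-zK)$ converge locally uniformly in $z$, so by Hurwitz's theorem the norms $\|K\|$ eventually stay below a constant smaller than $1$. The functions $h_l-k^l=Kh_l$ are then uniformly bounded and equicontinuous, and they converge locally uniformly to the solution for $m$. Thus $g_M$, $Z_M$ and $\D$ converge, and \Eq{bounds} holds for $m$.

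Finally, Newton's inequalities for $e_M(a)$ give $\delta_M\le\delta_{M-1}$. If the limit $\delta$ were positive, we would have $\det(1+zA)=\sum_MZ_Mz^M\ge e^{\delta z}$ for $z>0$. This is impossible, because $\ln\det(1+zA)=o(z)$ for a positive trace-class operator. Hence $\delta_M\to0$.

\section{III. The higher-order local correlations at zero and nonzero temperatures}

\subsection{Zero temperature}

In the ground state $f=1$ on $[-Q,Q]$ and $f=0$ elsewhere. The Fermi quasimomentum $Q$ is fixed by Lieb's equation $n=\int h_0\,dm$. Let $\eps=Q/c$. Since $h_0\ge1$, we have $\eps\le\pi/\gamma$. Also $\|K\|\le(2/\pi)\arctan\eps$ and $\mathrm{tr}K=2\eps/\pi$.

We fix an arbitrary $\gamma_0>0$. All estimates at zero temperature are uniform for $\gamma\ge\gamma_0$ and $M\ge1$, unless stated otherwise. In this range $\eps\le B\equiv\pi/\gamma_0$, and $\D$ is bounded away from zero.

Define a nome $p\in(0,1)$ by
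\begin{equation}\label{nome}
\eps=\eps(p)\equiv\frac12\max_{s\in\mathbb R}\frac{\vartheta_4'(s)}{\vartheta_4(s)}=2p+4p^3+\cdots,\qquad
\vartheta_4(s)=\sum_{j\in\mathbb Z}(-1)^jp^{j^2}e^{2\I js}.
\end{equation}
The function $\eps(p)$ increases from $0$ to $\infty$. Geometrically, the exterior of a plane condenser with two plates of width $2Q$ at distance $c$ is conformally equivalent to an annulus whose radii have ratio $p^2$.

Rescaling $k=Qx$ in \Eq{Z} gives
\begin{equation}\label{Y}
Z_M=\frac{\eps^{M^2}}{(2\pi)^M}Y_M(\eps),\qquad
Y_M(\eps)=\frac1{M!}\int_{[-1,1]^M}\prod_{l<j}\frac{(x_j-x_l)^2}{1+\eps^2(x_j-x_l)^2}\,dx .
\end{equation}
The value at $\eps=0$ is the product of the squared norms of the monic Legendre polynomials. Stirling's formula for the Barnes function gives its asymptotics:
\begin{equation}\label{Y0}
Y_M(0)=\frac{2^MG_M}{(M!)^2}=2^{M^2}\prod_{j=0}^{M-1}\frac{(j!)^3}{(M+j)!}
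=2^{1/12}e^{3\zeta'(-1)}\frac{(2\pi)^M}{2^{M^2}M^{1/4}}\big[1+O(M^{-2})\big].
\end{equation}
In Appendix II we prove that
\begin{equation}\label{Yasym}
\ln\frac{Y_M(\eps)}{Y_M(0)}=M^2\ln\frac{2p}{\eps}+\Phi+O\Big(\frac{\eps^2}{M^2}\Big),\qquad
\Phi=\frac1{12}\ln\frac{\eps'(p)}{2}-\sum_{j\ge1}\ln(1-p^{2j}).
\end{equation}
In particular $\delta_M=O(Mp^{2M+1})$, which is $O(\gamma^{-3}M^{-2})$. Substituting Eqs.~\eqref{Y}--\eqref{Yasym} into \Eq{bounds}, we obtain our main result,
\begin{equation}\label{main}
\boxed{\ \frac{g_M}{n^M}=G_M\Big(\frac\pi\gamma\Big)^{M(M-1)}\alpha_*^{M^2}\,\beta\;e^{O(\gamma^{-2}M^{-2})},\ }
\end{equation}
where
\begin{equation}\label{ab}
\alpha_*=\frac{2p\gamma}{\pi},\qquad
\beta=\frac{\big[\eps'(p)/2\big]^{1/12}}{\det(1-K)\prod_{j\ge1}(1-p^{2j})}.
\end{equation}
The two numbers $\alpha_*$ and $\beta$ depend on $\gamma$ but not on $M$. Using the last form of \Eq{Y0}, we find
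\begin{equation}\label{largeM}
\boxed{\ \frac{g_M}{n^M}=2^{1/12}e^{3\zeta'(-1)}\beta\,(M!)^2\,\gamma^M\,M^{-1/4}\,p^{M^2}\big[1+O(M^{-2})\big].\ }
\end{equation}

\subsection{Zero temperature and strong coupling}

For small $\eps$ the dependence on $M$ can be kept exact. Appendix II also shows that
\begin{equation}\label{sM}
\ln\frac{Y_M(\eps)}{Y_M(0)}=-s_M\eps^2+O(M^2\eps^4),\qquad s_M=\frac{2M^2(M^2-1)}{4M^2-1}.
\end{equation}
On $[-1,1]$ the kernel of $K$ is $(\eps/\pi)[1-\eps^2(x-y)^2+O(\eps^4)]$. Lieb's equation and the Fredholm series therefore give
\begin{equation}
\frac{\gamma\eps}{\pi}=1-\frac{2\eps}{\pi}+\frac{4\eps^3}{3\pi}+O(\eps^5),\qquad
\D=1-\frac{2\eps}{\pi}+O(\eps^4).
\end{equation}
For $M\ge2$ we have $\delta_M=O(\gamma^{-5})$. Equation~\eqref{bounds} then yields, uniformly in $M\ge2$,
\begin{equation}\label{strong}
\frac{g_M}{n^M}=G_M\Big(\frac\pi\gamma\Big)^{M(M-1)}\Big(\frac{\gamma}{\gamma+2}\Big)^{M^2-1}
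\exp\Big[-\frac{\pi^2s_M}{(\gamma+2)^2}+\frac{4\pi^2M^2}{3(\gamma+2)^3}+O\Big(\frac{M^2}{\gamma^4}\Big)\Big].
\end{equation}

\subsection{Nonzero temperatures}

At temperature $T>0$ the filling is $f=1/(1+e^{\varepsilon(k)/T})$, where the solution $\varepsilon(k)$ of the Yang-Yang equation differs from $k^2$ by a bounded function \cite{YY}. Hence $\|K\|\le\sup f<1$, and $f(k)e^{k^2/T}$ lies between two positive constants. Appendix III shows that, at fixed $c$, $n$ and $T$,
\begin{equation}\label{ZT}
\ln Z_M=-\frac{3MR^2}{5T}+\frac{9c^2M^2}{8R^2}+O(M),\qquad R=\Big(\frac{3\pi cTM}{2}\Big)^{1/3}.
\end{equation}
Let $\tau=T/n^2$. Equation~\eqref{bounds} gives, for every fixed $\gamma>0$ and $\tau>0$,
\begin{equation}\label{thermal}
\boxed{\ \ln\frac{g_M}{n^M}=-\frac35\Big(\frac{3\pi\gamma}{2\sqrt\tau}\Big)^{2/3}M^{5/3}
+\frac98\Big(\frac{2\gamma^2}{3\pi\tau}\Big)^{2/3}M^{4/3}+2M\ln M+O(M).\ }
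\end{equation}

\subsection{Discussions}

At large $\gamma$ we have $\alpha_*=1-2/\gamma+O(\gamma^{-2})$ and $\beta=1+2/\gamma+O(\gamma^{-2})$. Thus \Eq{main} contains \Eq{old}. It also shows that the two parts of the exponent $M^2-1$ have different origins. The power $M^2$ comes from the electrostatic energy of the condenser, and the power $-1$ comes from $1/\det(1-K)$.

Equation~\eqref{strong} gives the range of validity of \Eq{old}. If $M,\gamma\to\infty$ with $M/\gamma$ fixed, the ratio of the true $g_M$ to the value in \Eq{old} tends to
\begin{equation}
\exp\Big[-\Big(\frac{\pi^2}{2}-4\Big)\frac{M^2}{\gamma^2}\Big].
\end{equation}
So \Eq{old} is accurate only for $M\ll\gamma$. Equation~\eqref{strong} supplies two more orders in $1/\gamma$ for all $M$, and its prefactor is the first term of Lang's conjecture \cite{Lang}. For $M=2$ it gives
\begin{equation}
\frac{g_2}{n^2}=\frac{4\pi^2}{3\gamma^2}\Big[1-\frac6\gamma+\Big(24-\frac{8\pi^2}{5}\Big)\frac1{\gamma^2}-\Big(80-\frac{64\pi^2}{3}\Big)\frac1{\gamma^3}+O(\gamma^{-4})\Big].
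\end{equation}
This agrees with the Hellmann-Feynman derivative of the known series for the ground-state energy \cite{Lang}. As a second check, the right hand side of \Eq{Yasym} expands to $-(M^2/2-3/8)\eps^2$, while $s_M=M^2/2-3/8+O(M^{-2})$.

At nonzero temperature the limits $M\to\infty$ and $\gamma\to\infty$ do not commute. The fixed-$M$ formula of Ref.~\cite{NRTG} for $1\ll\tau\ll\gamma^2$ contains the factor $\prod_{j<M}j!$ and would eventually grow like $\exp(\frac12M^2\ln M)$. Equation~\eqref{thermal} shows that $g_M/n^M$ in fact decays. The decay is slower than at $T=0$ because the $M$ quasimomenta in \Eq{Z} can spread over a range $R\propto M^{1/3}$. The parabolic profile used in Appendix III is the known strong-coupling density of Hoppe's model \cite{BHH}.

\section{IV. Conclusions}

We have determined the large-$M$ behaviour of the local correlations of the repulsive Lieb-Liniger gas at every coupling. In the ground state $g_M$ decays as a Gaussian in $M$, and the rate, the power of $M$ and the constant are all given by \Eq{largeM}. At nonzero temperature the exponent $2$ changes to $5/3$. Our ground-state error bounds are not uniform as $\gamma\to0$, and we have not determined the term of order $M$ in \Eq{thermal}.

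\section{APPENDIX I}

Here we prove \Eq{gen}. Let $m$ have masses $w_j$ at distinct points $k_1,\ldots,k_N$. Define
\[
\mathsf D=\mathrm{diag}(1/w_j),\qquad
(\mathsf K_q)_{jl}=\frac{q}{c+\I(k_j-k_l)}+\frac{q^{-1}}{c-\I(k_j-k_l)} .
\]
For $S\subset\{1,\ldots,N\}$ and a matrix $\mathsf B$, let $\mathsf B[S]$ be obtained by replacing the columns labelled by $S$, in order, by the vectors $(k_j^0),\ldots,(k_j^{|S|-1})$. The matrix $(\mathsf D-\mathsf K_1)^{-1}$ maps $(k_j^l)$ to $(w_jh_l(k_j))$. By Cramer's rule and \Eq{P}, the identity to be proved is
\begin{equation}\label{id}
\sum_S\Big(\frac Xc\Big)^{|S|}\Omega(k_S)\det\big((\mathsf D-\mathsf K_1)[S]\big)=\det(\mathsf D-\mathsf K_q).
\end{equation}
Both sides are affine in each $1/w_j$. The coefficient of $\prod_{j\notin U}w_j^{-1}$ is the same identity for the points in $U$, with $\mathsf D=0$. So we may set $\mathsf D=0$.

Column $l$ of $-\mathsf K_q$ is $\sum_{\sigma=\pm1}\I\sigma q^\sigma/(k_j-k_l-\I\sigma c)$. Expand both sides of \Eq{id} in these two terms, and let $I$ and $J$ be the sets of columns with $\sigma=+1$ and $\sigma=-1$. On the left we subtract from each function $1/(k-y)$ its Lagrange interpolant at the nodes $k_S$. This turns it into $P(k)/[P(y)(k-y)]$, where $P(k)=\prod_{s\in S}(k-k_s)$. Cauchy's formula then writes each term, apart from the powers of $q$ and $X/c$, as $(-1/c)^{|I|+|J|}$ times a product over pairs. With $d=k_j-k_l$, the pair factor is
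\[
\frac{d^2}{d^2+c^2}\ \ \text{within $I$, $S$ or $J$},\qquad
\frac{d}{d+\I c}\ \ \text{on $I\times S$ and $S\times J$},\qquad
\frac{d(d+2\I c)}{(d+\I c)^2}\ \ \text{on $I\times J$}.
\]
After division by $(-1/c)^N\prod_{l<j}d^2/(d^2+c^2)$, \Eq{id} becomes $W_N(1,-X,1)=W_N(q,0,q^{-1})$. Here
\begin{equation}
W_N(x,y,z)=\sum_{I\sqcup S\sqcup J}x^{|I|}y^{|S|}z^{|J|}\prod_{(I\times S)\cup(S\times J)}t(k_j-k_l)\prod_{I\times J}\tilde t(k_j-k_l),
\end{equation}
with $t(d)=(d-\I c)/d$ and $\tilde t(d)=t(d)(d+2\I c)/(d+\I c)$. The two triples have the same values of $x+y+z$ and $xz$. It therefore suffices to show that $W_N$ depends on $x,y,z$ only through these two combinations.

We use induction, starting from $W_0=1$ and $W_1=x+y+z$. The function $W_N$ is rational and symmetric in the $k$'s, so the possible simple poles at $k_j=k_l$ cancel. As $k_N\to\infty$ it tends to $(x+y+z)W_{N-1}$. Its remaining poles are simple and lie at $k_l=k_j+\I c$. They arise only from terms with $j\in I$ and $l\in J$. At such a pole a third point $k_j+e$ interacts with this pair through $\tilde t(e-\I c)$, $t(-e)t(e-\I c)$ or $\tilde t(-e)$, according to whether it lies in $I$, $S$ or $J$. All three factors equal
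\[
\frac{(e+\I c)(e-2\I c)}{e(e-\I c)} .
\]
The residue is thus $xzW_{N-2}$ times a function independent of $x,y,z$. The residues in $k_N$ and the limit at infinity determine $W_N$, which completes the induction.

\section{APPENDIX II}

Here we prove Eqs.~\eqref{Yasym} and \eqref{sM}. We set $c=1$, so that $Q=\eps$. The integrand of $Z_M$ is proportional to $\exp[-\sum_{j\ne l}v(k_j-k_l)]$, with $v(k)=\frac12\ln(1+k^{-2})$. Brackets $\langle\cdot\rangle$ denote the average with this weight, and $f$ and $g$ denote test functions.

\subsection{Calculating the equilibrium measure}

Let $\omega=\I\ln(1/p)$, and let $\vartheta_1$ be the odd theta function with quasiperiods $\pi$ and $\omega$. Define
\begin{equation}
z(u)=\frac{\vartheta_1'(u)}{2\vartheta_1(u)},\qquad \lambda(s)=\frac{\vartheta_4'(s)}{2\vartheta_4(s)},\qquad\text{so that}\qquad z(s\mp\omega/2)=\lambda(s)\pm\I/2 .
\end{equation}
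The function $\lambda$ is odd, and $\lambda'$ is elliptic of order two. Hence the only zeros of $\lambda'$ in a period are the real maximum and minimum points $\pm s_0$, and they are simple. We have $\lambda(\pm s_0)=\pm\eps$, and we write $\lambda_j=\lambda^{(j)}(s_0)$.

The heat equation $p\partial_p\vartheta=-\vartheta''/4$ gives $p\partial_p\lambda=-(\lambda''+4\lambda\lambda')/4$. Differentiating the condition $\lambda'(s_0)=0$, we get $p\,ds_0/dp=(\lambda_3+4\eps\lambda_2)/(4\lambda_2)$, and then
\begin{equation}\label{heat}
p\,\eps'(p)=-\frac{\lambda_2}{4}>0,\qquad \frac{d\ln|\lambda_2|}{d\eps}=\frac{\lambda_4-\lambda_3^2/\lambda_2}{\lambda_2^2}.
\end{equation}
The first Fourier coefficient of $\lambda$ is $2p/(1-p^2)$, so $\eps\to\infty$ as $p\to1$.

In the cylinder $|\mathrm{Im}\,u|<|\omega|/2$, with $u$ taken modulo $\pi$, the function $z$ has one simple pole. By the argument principle it maps this cylinder conformally onto the exterior of the slits $S_\pm=[-\eps,\eps]\pm\I/2$. This is the classical map for a plane condenser.

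Let $\mu$ be the distribution of $\lambda(s)$ for $s$ uniform in $[0,\pi]$. The relation $\lambda(s)=\eps\cos\theta$, with $\theta(s_0)=0$, defines an increasing analytic change of variable. For $0\le\theta\le\pi$ we then have
\begin{equation}
d\mu=\psi(\theta)\,d\theta/\pi,\qquad\psi(\theta)=s'(\theta)+s'(-\theta)>0 .
\end{equation}
Since $\lambda/\eps=\sin2s+O(p)$ is analytic at $p=0$, the density $\psi$ is jointly analytic in $\theta$ and $\eps\ge0$.

For a measure $\sigma$ on $[-\eps,\eps]$ put
\begin{equation}
\G_\sigma(z)=\int f_z\,d\sigma,\qquad f_z(y)=\frac1{z-y-\I/2}-\frac1{z-y+\I/2}.
\end{equation}
Then $\G_\mu(z)$ is $1/\pi$ times the integral of $d\tilde u/(z-z(\tilde u))$ around the boundary of the cylinder. The residue theorem gives $\G_\mu=-2\I\,du/dz$. Integrating from $z=\infty$ to $S_+$ and taking the real part, we find
\begin{equation}\label{eq}
(v*\mu)(x)=\ln(1/p)\qquad\text{for }|x|\le\eps .
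\end{equation}

\subsection{Estimating the fluctuations}

In this subsection we use the rescaled variables $x_j=k_j/\eps\in[-1,1]$ and keep the same symbols. Up to a constant, $v(x)=-\ln|x|+\frac12\ln(1+\eps^2x^2)$, and $v*\mu$ equals the bounded constant $E=\ln(\eps/p)$. All bounds are uniform for $0\le\eps\le B$. Define
\begin{equation}
\Lambda=\sum_j\delta_{x_j},\qquad \nu=\Lambda-M\mu,\qquad H_h(x,y)=-[h(x)-h(y)]\,v'(x-y).
\end{equation}
For smooth $h$ the kernel $H_h$ is smooth, and $H_h(x,x)=h'(x)$.

\emph{(a) Inverting the potential.} Let $d\sigma=\chi(\theta)d\theta/\pi$, with $x=\cos\theta$ and $\chi=\sum_{j\ge1}\chi_j\cos j\theta$, so that $\sigma$ has zero mass. The potential of $\sigma$ for the kernel $-\ln|x|$ is $\sum_j\chi_j\cos(j\theta)/j$. Modulo constants, the map $\chi\mapsto v*\sigma$ is therefore an isomorphism of Sobolev spaces $H^r\to H^{r+1}$ plus a smoothing operator that depends continuously on $\eps$. The map is injective because
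\[
\iint v\,d\sigma d\sigma=\int_0^\infty(1-e^{-t/\eps})|\hat\sigma(t)|^2\frac{dt}{t}>0\qquad\text{for }\sigma\neq0,
\]
where $e^{-t/\eps}$ is read as $0$ at $\eps=0$. By the Fredholm alternative and compactness of $[0,B]$, it has a uniformly bounded inverse.

Given a smooth $f$, let $\sigma_f$ be the zero-mass solution of $v*\sigma_f=f+\text{const}$, and set
\[
h_f(\cos\theta)=\frac{\sin\theta}{\psi(\theta)}\int_0^\theta\chi(\theta')\,d\theta' .
\]
This function is smooth in $x$ and vanishes at $x=\pm1$. Each of its $C^r$ norms is bounded by some $C^{r'}$ norm of $f$. By construction $(h_f\mu)'=-\sigma_f$. Together with $(v*\mu)'=0$, this gives $\int H_{h_f}(x,y)d\mu(y)=-(v*\sigma_f)(x)$. The integral of this function against $\mu$ is zero, since $v*\mu$ is constant and $\sigma_f$ has zero mass.

\emph{(b) The loop equation.} Let $F(x_1,\ldots,x_M)$ be smooth, and integrate the divergence of the vector field $F\,(h_f(x_j))_j$ times the weight. This gives $\langle F\iint H_{h_f}d\Lambda d\Lambda+\sum_jh_f(x_j)\partial_jF\rangle=0$. By (a), this is
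\begin{equation}\label{loop}
2M\langle F\,\nu(f)\rangle=\langle F R_f\rangle+\Big\langle\sum_jh_f(x_j)\partial_jF\Big\rangle,\qquad R_f=\iint H_{h_f}\,d\nu\,d\nu .
\end{equation}

\emph{(c) A rough bound.} We write $\nu\prec b$ if for each $r$ there are $C$ and $r'$ such that $\|\nu(f)\|_{L^r}\le Cb\|f\|_{C^{r'}}$. Expanding in Chebyshev polynomials and using H\"older's inequality, one then has $\iint H\,d\nu d\nu=O(b^2)$ in every $L^r$, for any smooth kernel $H$. We may assume that $M$ is large, since the total variation of $\nu$ is at most $2M$.

Put $d=M^{-2}$ and $v_d(x)=-\frac12\ln(x^2+d^2)+\frac12\ln(1+\eps^2x^2)\le v(x)$. An interval of length $\ell$ has $\mu$-mass $O(\sqrt\ell)$, so $v_d*\mu=E+O(1/M)$. Hence
\[
\sum_{j\ne l}v(x_j-x_l)\ge M^2E+\mathcal Q-CM\ln M,\qquad
\mathcal Q=\int_0^\infty(e^{-dt}-e^{-t/\eps})|\hat\nu(t)|^2\frac{dt}{t}\ge0 .
\]
Jensen's inequality with the measure $\mu^{\otimes M}$ shows that the normalizing integral is at least $e^{-M^2E-CM}$. Therefore $\langle e^{\mathcal Q}\rangle\le e^{CM\ln M}$, and $\mathcal Q=O(M\ln M)$ in every $L^r$.

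For $t\le M^2$ the weight multiplying $|\hat\nu|^2$ in $\mathcal Q$ is at least a constant times $1/(1+t)$. For $t>M^2$ we use $|\hat\nu|\le2M$. Extending $f$ to a compactly supported function and applying the Cauchy-Schwarz inequality, we get $|\nu(f)|\le C\|f\|_{C^2}(\sqrt{\mathcal Q}+1)$. Thus $\nu\prec\sqrt{M\ln M}$.

\emph{(d) Improving the bound.} Take $F=\nu(f)^{2r-1}$ in \Eq{loop}. The last term equals $(2r-1)\langle\nu(f)^{2r-2}\Lambda(h_ff')\rangle$, and $\Lambda(h_ff')=O(M)$. By H\"older's inequality, $\nu\prec b$ implies $\nu\prec1+b^2/M$. Two applications give $\nu\prec1$.

Next, $F=1$ gives $\langle\nu(f)\rangle=O(1/M)$. Then $F=\nu(g_1)\nu(g_2)$ shows that all third moments of $\nu$ are $O(1/M)$. Finally $F=\nu(g)$ gives
\begin{equation}\label{cov}
\langle\nu(f)\nu(g)\rangle=\frac12\int h_fg'\,d\mu+O(M^{-2})=\frac12\int g\,d\sigma_f+O(M^{-2}).
\end{equation}
The errors are bounded by finitely many derivatives of the test functions.

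\emph{(e) The derivative of $Y_M$.} We have $\partial_\eps\ln Y_M=\langle\iint W\,d\Lambda d\Lambda\rangle$, where $W=-\eps(x-y)^2/[1+\eps^2(x-y)^2]$ is $O(\eps)$ in every $C^r$. Let $f=\int W(\cdot,y)d\mu(y)$. By \Eq{loop}, the cross term $2M\langle\nu(f)\rangle$ equals $\langle R_f\rangle$. Equation~\eqref{cov} then gives
\begin{equation}\label{dY}
\partial_\eps\ln Y_M=M^2\iint W\,d\mu d\mu+\Big\langle\iint(W+H_{h_f})\,d\nu d\nu\Big\rangle
=M^2e_0(\eps)+e_1(\eps)+O(\eps M^{-2}),
\end{equation}
with functions $e_0$ and $e_1$ that do not depend on $M$.

The second derivative of $\ln Y_M$ with respect to $\eps^2$ is the sum of a mean and a variance of smooth pair statistics. It is $O(M^2)$ because $\nu\prec1$. The first derivative at $\eps=0$ is $-\langle M\sum_jx_j^2-(\sum_jx_j)^2\rangle$, evaluated in the Legendre ensemble. In terms of the recurrence coefficients $b_j^2=j^2/(4j^2-1)$, this average is $M\sum_{j=0}^{M-1}(b_j^2+b_{j+1}^2)-b_M^2=s_M$. This proves \Eq{sM}.

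\subsection{Calculating the constant term}

To identify $e_0$ and $e_1$, we fix $\eps>0$ and return to the interval $[-\eps,\eps]$. For any smooth $h$ with $h(\pm\eps)=\pm1$, the divergence theorem gives $\partial_\eps\ln Z_M=\langle\iint H_h\,d\Lambda d\Lambda\rangle$.

Let $X_{\tilde\eps}$ be the increasing map that carries $\mu_\eps$ to $\mu_{\tilde\eps}$. It is odd, and it is analytic on the closed interval because $\psi$ is analytic and positive. Choose $h=\partial_{\tilde\eps}X_{\tilde\eps}$ at $\tilde\eps=\eps$. By \Eq{eq}, $\int v(X_{\tilde\eps}(x)-X_{\tilde\eps}(y))d\mu_\eps(y)=\ln(1/p(\tilde\eps))$. Differentiation gives $\int H_h(x,y)d\mu(y)=\partial_\eps\ln p$, and therefore
\begin{equation}\label{dZ}
\partial_\eps\ln Z_M=M^2\,\partial_\eps\ln p+\Big\langle\iint H_h\,d\nu d\nu\Big\rangle .
\end{equation}
Comparing with Eqs.~\eqref{Y} and \eqref{dY}, we see that $e_0=\partial_\eps\ln(p/\eps)$ and that $e_1$ is the limit of the last term. As $x\to\eps$, the mass of $[x,\eps]$ is asymptotic to $(2/\pi)\sqrt{2(\eps-x)/|\lambda_2|}$. Hence $X_{\tilde\eps}'(\eps)=\lambda_2(\tilde\eps)/\lambda_2(\eps)$, and
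\begin{equation}\label{hprime}
h'(\eps)=\partial_\eps\ln|\lambda_2| .
\end{equation}
The residue theorem, with small counterclockwise contours around the slits, gives
\begin{equation}\label{contour}
\iint H_h\,d\nu d\nu=\frac1{4\pi\I}\sum_\pm\oint_{S_\pm}h(z\mp\I/2)\,\G_\nu(z)^2\,dz .
\end{equation}

By \Eq{cov}, $\langle\G_\nu(z)\G_\nu(\tilde z)\rangle$ tends to $C(z,\tilde z)=\frac12\G_\sigma(\tilde z)$ with $\sigma=\sigma_{f_z}$. The convergence is uniform on the contours. The Plemelj formula gives
\[
\G_\sigma(x+\I/2\pm\I0)-\G_\sigma(x-\I/2\mp\I0)=-2(v*\sigma)'(x)=-2f_z'(x).
\]
The two points on the left correspond to $\tilde u=s-\omega/2$ and $\tilde u=s+\omega/2$. The difference of $(z-\tilde z)^{-2}$ between them is $f_z'(x)$. Consider now
\[
\big[C(z,\tilde z)+(z-\tilde z)^{-2}\big]z'(u)z'(\tilde u),\qquad z=z(u),\quad\tilde z=z(\tilde u),
\]
as a function of $\tilde u$. It takes equal values on the two boundary circles. It is bounded near the tips of the slits, where $\G_\sigma$ has at most inverse square-root singularities. So it extends to an elliptic function, whose only singularity is $(\tilde u-u)^{-2}$. Its integral over a horizontal period vanishes, because $\sigma$ has zero mass and the second term is a total derivative. These properties identify it as $-(\ln\vartheta_1)''(u-\tilde u)$. Letting $\tilde u\to u$, we obtain
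\begin{equation}
C(z,z)\,z'(u)^2=b-\frac16\{z,u\},\qquad b=-\frac{\vartheta_1'''(0)}{3\vartheta_1'(0)}=4p\,\partial_p\ln\eta .
\end{equation}
Here $\{z,u\}$ is the Schwarzian derivative and $\eta=p^{1/12}\prod_{j\ge1}(1-p^{2j})$. We used $\vartheta_1'(0)=2\eta^3$ and the heat equation.

In the variable $s=u\pm\omega/2$, the two contours in \Eq{contour} join into a counterclockwise contour around the real circle $0\le s\le\pi$. Thus
\begin{equation}
e_1=\frac12\sum_{s=\pm s_0}\mathrm{Res}\ \frac{h(\lambda(s))}{\lambda'(s)}\Big[b-\frac16\{\lambda,s\}\Big].
\end{equation}
The integrand is odd, so the two residues are equal. With $y=s-s_0$ we have $h(\lambda(s))=1+\frac12h'(\eps)\lambda_2y^2+O(y^3)$ and
\[
\frac{\{\lambda,s\}}{\lambda'(s)}=-\frac{3}{2\lambda_2y^3}+\frac{\lambda_3}{4\lambda_2^2y^2}+\frac{\lambda_4-\lambda_3^2/\lambda_2}{4\lambda_2^2\,y}+O(1).
\]
Using Eqs.~\eqref{heat} and \eqref{hprime}, we find
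\begin{equation}
e_1=\frac{b}{\lambda_2}-\frac{\lambda_4-\lambda_3^2/\lambda_2}{24\lambda_2^2}+\frac{h'(\eps)}8
=\partial_\eps\Big[\frac1{12}\ln|\lambda_2|-\ln\eta\Big].
\end{equation}
The combination of an edge factor with the Dedekind function follows the general pattern of genus-one free energies in matrix models with hard walls \cite{Chekhov}. Since $|\lambda_2|=4p\,\eps'(p)$, we have $e_1=\partial_\eps\Phi$. Both $\ln(2p/\eps)$ and $\Phi$ vanish at $\eps=0$. Integrating \Eq{dY} from $0$ to $\eps$ therefore proves \Eq{Yasym}.

\section{APPENDIX III}

Here we prove \Eq{ZT}. Replacing the filling by $e^{-k^2/T}$ changes $\ln Z_M$ by $O(M)$. The pair potential is $v(k)=\frac12\ln(1+c^2/k^2)$, with Fourier transform $\hat v(t)=\pi(1-e^{-c|t|})/|t|$. Let
\[
\rho(k)=\frac{\max(R^2-k^2,0)}{2\pi cT},\qquad\text{so that}\qquad \int\rho\,dk=M,\quad \hat\rho(t)=3M\,\frac{\sin Rt-Rt\cos Rt}{(Rt)^3}.
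\]
Using $\int_0^\infty(\sin x-x\cos x)^2x^{-5}dx=1/4$, we find
\begin{equation}
\mathcal E_0\equiv\int\Big(\frac{k^2}{T}+\pi c\rho\Big)\rho\,dk=\frac{3MR^2}{5T},\qquad
\mathcal E_1\equiv\frac{\pi c^2}{2}\int|t|\,|\hat\rho|^2\frac{dt}{2\pi}=\frac{9c^2M^2}{8R^2}.
\end{equation}
Also $\int\rho'^2dk=O(M)$ and $\int\rho^2dk=O(M^2/R)$. We must show that $\ln Z_M=-\mathcal E_0+\mathcal E_1+O(M)$.

\subsection{Calculating the lower bound}

Divide $[-R,R]$ into consecutive intervals $I_1,\ldots,I_M$ of unit $\rho$-mass, and let $\rho_j$ be the restriction of $\rho$ to $I_j$. Keep only the configurations with one $k$ in each interval, which cancels the factor $1/M!$. Jensen's inequality with the density $\prod_j\rho_j(k_j)$ gives
\[
\ln Z_M\ge-\int\frac{k^2}{T}\rho-\iint v\,\rho\rho+\sum_j\iint v\,\rho_j\rho_j-\int\rho\ln\rho-O(M).
\]
Since $v(k)\ge\ln(c/|k|)$, the sum is at least $\sum_j\ln(c/|I_j|)\ge M\ln(cM/2R)$. Also $\int\rho\ln\rho\le M\ln(3M/4R)$. The logarithms cancel up to $O(M)$. Finally $\hat v\le\pi(c-c^2|t|/2+c^3t^2/6)$, so $\ln Z_M\ge-\mathcal E_0+\mathcal E_1-O(M)$.

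\subsection{Calculating the upper bound}

Put $d=R/M$, which is smaller than $c/2$ for large $M$, and define
\[
v_d(k)=\frac12\ln\frac{k^2+c^2}{k^2+d^2}\le v(k),\qquad \hat v_d(t)=\pi\,\frac{e^{-d|t|}-e^{-c|t|}}{|t|}>0 .
\]
Let $w=\pi c\rho$, and define $w_d$ by $\hat w_d=e^{-d|t|}\hat w$. The function $w$ has Lipschitz constant $R/T$ and height $R^2/2T$. Hence $|w_d-w|=O(Rd\ln M)=O(1)$. Completing the square in Fourier space gives
\[
\sum_{j\ne l}v(k_j-k_l)\ge2\sum_jw_d(k_j)-\int\frac{|\hat w_d|^2}{\hat v_d}\frac{dt}{2\pi}-M\ln\frac cd .
\]
The inequality $x/(1-e^{-x})\le1+x/2+x^2/12$ implies
\[
\int\frac{|\hat w_d|^2}{\hat v_d}\frac{dt}{2\pi}\le\pi c^2\int|\hat\rho|^2\Big[\frac1{c-d}+\frac{|t|}2+\frac{ct^2}{12}\Big]\frac{dt}{2\pi}
=\pi c\int\rho^2+\mathcal E_1+O(M).
\]
The remaining integral factorizes, and $\int e^{-k^2/T-2w(k)}dk\le e^{-R^2/T}(2R+T/R)$. Therefore
\[
Z_M\le\frac{(R/d)^M}{M!}\exp\Big[-\frac{MR^2}{T}+\pi c\int\rho^2+\mathcal E_1+O(M)\Big].
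\]
Here $(R/d)^M/M!\le e^M$ and $MR^2/T-\pi c\int\rho^2=\mathcal E_0$. Thus $\ln Z_M\le-\mathcal E_0+\mathcal E_1+O(M)$, which proves \Eq{ZT}.

\end{document}
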